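# Regeneration and sharp mixing rates for Poisson count processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Poisson count processes whose intensity is a function $f$ of the previous intensity and the previous count. We assume that either $f$ is a contraction in the intensity alone, or $f$ is positive and the recursion has a negative Lyapunov exponent. A stationary version is then unique, and its count process is regenerative and absolutely regular, without any drift or moment condition. A geometric drift condition yields a geometric mixing rate, which improves on the known rate $\rho^{\sqrt n}$. In the contractive case the drift condition is also necessary, and we characterize the subgeometric rates as well. As applications we treat threshold models with an expanding regime and models of higher order, and we find the exact mixing order of the softplus model at a unit root.

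## 1. Introduction

Limit theorems for time series of counts are often derived from a mixing rate. For observation-driven models such rates do not follow from classical Markov chain theory, since the intensity process is in general not irreducible. We consider the basic model of this kind, in which $N_t$ is conditionally Poisson with intensity $\lambda_t=f(\lambda_{t-1},N_{t-1})$. Neumann [17] proved absolute regularity at a geometric rate when $f$ is Lipschitz in its two arguments with constants satisfying $\kappa_1+\kappa_2<1$. Doukhan, Leucht and Neumann [6] extended this to other metrics and to non-stationary models, still under a contraction involving both arguments.

Threshold models need not satisfy such a condition. Their stationarity was studied by Douc, Doukhan and Moulines [5] and by Wang, Liu, Yao, Davis and Li [20]. Doukhan and Neumann [7] proved absolute regularity assuming only $\kappa_1<1$ and a linear geometric drift, with the rate $O(\rho^{\sqrt n})$. Doukhan, Neumann and Truquet [8] obtained stationarity and ergodicity when the contraction constant depends on an exogenous covariate. Recently, Lu and Zhu [15] treated the softplus link of Weiß, Zhu and Hoshiyar [21]. For this link they obtained a geometric rate below the unit root, and polynomial upper bounds at a stationary unit root.

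Here we impose no regularity on $f$ as a function of the count, and we allow $f$ to expand the intensity for some values of the count. Section 2 introduces our conditions and gives existence and uniqueness of a stationary distribution. The main results are in Section 3. We show that stationarity already implies absolute regularity, and that a general drift condition implies a geometric rate. If $\kappa_1<1$, we obtain necessary and sufficient conditions for geometric, stretched exponential, polynomial and slower rates. Section 4 applies these results to three classes of models. The proofs are collected in Section 5.

## 2. Stationarity of the bivariate process

Let $f:[0,\infty)\times\mathbb N_0\to[0,\infty)$. We consider processes $((N_t,\lambda_t))_{t\ge0}$ with

$$N_t\mid\lambda_0,N_0,\dots,N_{t-1}\sim\operatorname{Poisson}(\lambda_t),\qquad \lambda_{t+1}=f(\lambda_t,N_t). \tag{2.1}$$

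Our standing assumption is

$$\kappa_1:=\sup_{y\in\mathbb N_0}\operatorname{Lip}f(\cdot,y)<\infty. \tag{2.2}$$

The intensities form a Markov chain whose kernel $Q$ maps bounded continuous functions to bounded continuous functions. Stationary versions of (2.1) correspond one-to-one to invariant probability measures $\pi$ of $Q$, which we call stationary distributions. We write $P_x$ and $E_x$ when $\lambda_0=x$.

The sensitivity of the recursion to its starting value, with the counts held fixed, is measured by

$$F_n=f(\cdot,N_{n-1})\circ\dots\circ f(\cdot,N_0),\qquad \Lambda_n=\operatorname{Lip}F_n,\qquad \chi(\pi)=\inf_{n\ge1}\frac1nE_\pi\log\Lambda_n,$$

with $F_0$ the identity. We say that a stationary distribution $\pi$ satisfies **condition (C)** if one of the following holds:

- **(C1)** $\kappa_1<1$;
- **(C2)** $f>0$ everywhere and $\chi(\pi)<0$.

A negative Lyapunov exponent $\chi$ is the customary condition for invertibility; see Straumann and Mikosch [19]. For positive $f$, (C2) holds if $E_\pi\log\operatorname{Lip}f(\cdot,N_0)<0$. In particular, it holds if $\kappa_1\le1$ and $f(\cdot,y)$ is a contraction for a single $y$.

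For geometric rates we use the following drift condition.

**(D)** There are a Borel function $V:[0,\infty)\to[1,\infty]$, not identically infinite, and constants $\gamma\in(0,1)$ and $B,R\in[1,\infty)$ such that $QV\le\gamma V+B\mathbf 1_{[0,R]}$.

The linear drift $E_x\lambda_1\le\gamma' x+B'$ with $\gamma'<1$, which holds in [7] and [17], implies (D) with $V(x)=1+x$. Finally, put

$$I_n(R)=\#\{0\le t<n:\lambda_t\le R\}.$$

**Theorem 2.1.** *Suppose that (2.1) and (2.2) hold.*

1. *If $\limsup_n E_xI_n(R)/n>0$ for some $x$ and $R$, then a stationary distribution exists. This is the case under (D).*
2. *If a stationary distribution satisfies (C), then there is no other stationary distribution.*

The first part is the usual existence criterion for Feller chains; compare Meyn and Tweedie [16], Chapter 12.

## 3. Absolute regularity of the count process and mixing rates

In this section the process is stationary and indexed by $\mathbb Z$. With $\mathcal N_{\le0}=\sigma(N_t:t\le0)$ and $\mathcal N_{\ge n}=\sigma(N_t:t\ge n)$, the mixing coefficients of the counts are

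$$\alpha(n)=\sup_{A\in\mathcal N_{\le0},\,A'\in\mathcal N_{\ge n}}|P(A\cap A')-P(A)P(A')|,\qquad \beta(n)=E\sup_{A\in\mathcal N_{\ge n}}|P(A\mid\mathcal N_{\le0})-P(A)|.$$

They satisfy $\alpha(n)\le\beta(n)$.

The intensity process need not be mixing ([17], Remark 3), so we look for a renewal structure in the counts alone. As in Fokianos, Rahbek and Tjøstheim [9], we obtain $N_t$ by evaluating a Poisson process at $\lambda_t$. We then run the recursion on a whole interval of starting values. If no Poisson point ever falls into the successive images of the interval, all these starting values produce the same counts, and the past has been forgotten.

Regeneration times that depend on the future in this way are known for chains with complete connections; see Lalley [12], Berbee [2] and Comets, Fernández and Ferrari [4]. Repeated coupling trials were used in [7]. There each trial is allotted about $\sqrt n$ steps, which causes the rate $\rho^{\sqrt n}$. We charge a trial only the time until it fails.

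**Theorem 3.1.** *Suppose that the process is stationary and obeys (2.1), (2.2) and (C). Then:*

1. *The count process is absolutely regular, that is, $\beta(n)\to0$.*
2. *There is a measurable $g$ with $\lambda_t=g(N_{t-1},N_{t-2},\dots)$ almost surely.*
3. *The bivariate process is ergodic.*
4. *A version of the process carries random times $0\le\tau_0<\tau_1<\cdots$ such that the segments $(N_t)_{\tau_{i-1}\le t<\tau_i}$, $i\ge1$, are i.i.d. Their length has a finite mean and an aperiodic distribution.*

To discuss rates, define

$$\eta(n)=E\min\Big\{1,\sum_{t\ge n}\Lambda_t\Big\}.$$

Under (C1) we have $\eta(n)\le\kappa_1^n/(1-\kappa_1)$, so that all conditions on $\eta$ below hold automatically.

**Theorem 3.2.** *Under the assumptions of Theorem 3.1, the following are equivalent:*

- (a) *condition (D) holds;*
- (b) *$\beta(n)+\eta(n)=O(\rho^n)$ for some $\rho<1$;*
- (c) *$\alpha(n)+\eta(n)=O(\rho^n)$ for some $\rho<1$.*

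*In particular, if $\kappa_1<1$, the count process is geometrically absolutely regular if and only if (D) holds.*

A *rate function* is a concave, non-decreasing, unbounded $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$. Let $\mathcal R(\varphi)$ be the class of sequences that are $O(e^{-\varphi(cn)})$ for some $c>0$. The choices $\varphi(x)=x$, $\varphi(x)=x^a$ with $0<a<1$, and $\varphi(x)=d\log(1+x)$ give geometric decay, stretched exponential decay and $O(n^{-d})$. Every class $\mathcal R(\varphi)$ contains the geometrically decaying sequences.

**Theorem 3.3.** *Under the assumptions of Theorem 3.1, let $\varphi$ be a rate function with $\eta\in\mathcal R(\varphi)$. The following are equivalent:*

- (a) *$\beta\in\mathcal R(\varphi)$;*
- (b) *$\alpha\in\mathcal R(\varphi)$;*
- (c) *$P(I_n(R)\le\delta n)\in\mathcal R(\varphi)$ for some $R<\infty$ and $\delta>0$.*

*These conditions hold if, for some $R$ with $\pi([0,R])>0$,*

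$$\sum_{k\ge n}\,\sup_{x\le R}P_x(\lambda_1>R,\dots,\lambda_k>R)\in\mathcal R(\varphi). \tag{3.1}$$

**Remark 1.** Neither part of (C2) can be dropped, even when $\kappa_1=1$ and (D) holds.

For $f(x,y)=\max\{1,3-x\}$ we have $f>0$ and $\chi=0$. There is a stationary version in which $\lambda_t$ alternates between $1$ and $2$, and another with $\lambda_t\equiv3/2$.

For $f(x,0)=\max\{1-x,0\}$ and $f(x,y)=0$, $y\ge1$, there is a stationary version in which $\lambda_t$ alternates between $0$ and $1$. It has $\chi=-\infty$.

In both alternating versions, the covariance of $\mathbf 1\{N_0=0\}$ and $\mathbf 1\{N_n=0\}$ does not tend to zero, so the counts are not strongly mixing.

**Remark 2.** Theorems 3.2 and 3.3 parallel results for irreducible chains; see Nummelin and Tuominen [18], Bolthausen [3] and [16], Chapter 15. The intensities also form an iterated function system with place-dependent probabilities in the sense of Barnsley, Demko, Elton and Geronimo [1]. Under contraction and drift conditions, Kapica and Ślęczka [11] and Hairer, Mattingly and Scheutzow [10] prove geometric convergence in weak metrics for such chains and more general ones. The sufficiency of (D) under (C1) is close in spirit to their results. Our argument also covers (C2) and yields the converse statements.

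**Remark 3.** We do not know whether, under (C2), the condition on $\eta$ can be removed from (b) and (c) of Theorem 3.2. It plays no part in the implication from (D) to geometric mixing. Our constant $\rho$ is not explicit, so the bound of [17] remains more informative when $\kappa_1+\kappa_2<1$. The finite second moment obtained there does not extend to our setting, as (5.12) below shows.

## 4. Applications to particular specifications

We begin with recursions that are affine in the intensity. For them, stationarity forces a negative Lyapunov exponent, so no contraction has to be assumed.

**Proposition 4.1.** *Suppose that $f(x,y)=a(y)x+b(y)$, where $a\ge0$ is bounded and $b>0$.*

1. *Every stationary distribution satisfies (C2). Hence there is at most one, and its count process is absolutely regular.*
2. *If $\limsup_{y\to\infty}(a(y)+b(y)/y)<1$, then a stationary distribution exists and $\beta(n)=O(\rho^n)$ for some $\rho<1$.*

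The threshold model of [20] has $f(x,y)=d_i+a_ix+b_iy$ with positive coefficients, where $i=1$ if $y\le r$ and $i=2$ otherwise. Theorem 2.3 of [20] gives a unique stationary distribution if $a_1<1$ and $a_2+b_2<1$. Proposition 4.1 gives uniqueness and geometric mixing if $a_2+b_2<1$, however large $a_1$ is.

Next we consider the softplus model at a unit root:

$$f(x,y)=\psi\big(\omega+\theta x+(1-\theta)y\big),\qquad \psi(z)=c_0\log(1+e^{z/c_0}), \tag{4.1}$$

with $c_0>0$, $\omega<0$ and $|\theta|<1$. For $\theta\ge0$ it lies on the boundary $\kappa_1+\kappa_2=1$ of the condition in [17]. Put $d=2|\omega|/(1-\theta)^2$. Lu and Zhu [15] showed that there is a unique stationary distribution, that it has tail index $d$, and that $\beta(n)=o(n^{-r})$ for every $r<d$. Theorem 3.3 leads to the exact order.

**Proposition 4.2.** *For the stationary version of (4.1) there are $0<c\le C<\infty$ such that*

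$$c\,n^{-d}\le\alpha(n)\le\beta(n)\le C\,n^{-d}\qquad\text{for all }n\ge1.$$

Finally, the geometric rate also holds in the setting of [7], which includes GARCH models and arbitrary orders. Let $Y_t$ be real-valued with conditional law $\mathsf P(\lambda_t)$ given the past, and let

$$\lambda_t=f(Y_{t-1},\dots,Y_{t-p};\lambda_{t-1},\dots,\lambda_{t-q})\ge0$$

for a measurable $f$. Then $X_t=(Y_{t-1},\dots,Y_{t-p+1},\lambda_t,\dots,\lambda_{t-q+1})$ is a Markov chain. The hypotheses below correspond to (A1)–(A3) of [7], where the rate is $O(\rho^{\sqrt n})$.

**Proposition 4.3.** *Suppose that there are $c,\gamma\in(0,1)$, $B,D<\infty$ and a finite measurable $V$ such that:*

1. *$|f(y;z)-f(y;z')|\le c\max_i|z_i-z_i'|$ for all $y,z,z'$;*
2. *$d_{TV}(\mathsf P(\lambda),\mathsf P(\lambda'))\le1-e^{-D|\lambda-\lambda'|}$ for all $\lambda,\lambda'$;*
3. *$V(X_t)\ge\max\{\lambda_t,\dots,\lambda_{t-q+1}\}$, and $E(V(X_{t+1})\mid X_t=x)\le\gamma V(x)+B$ for all $x$.*

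*Then every stationary version of $(Y_t)$ is absolutely regular at a geometric rate.*

## 5. Proofs

Constants $C$ may change from line to line. We start with two tail estimates.

**Lemma 5.1.** *Let $X_1,X_2,\dots$ be $\mathbb N_0$-valued and adapted to a filtration $(\mathcal H_i)_{i\ge0}$. Suppose that $P(X_i>n\mid\mathcal H_{i-1})\le h(n)$ for a non-increasing $h$.*

1. *Let $h\in\mathcal R(\varphi)$, and let $K\ge1$ be a stopping time with $P(K=i\mid\mathcal H_{i-1})\ge\delta>0$ on $\{K\ge i\}$. Then $P(X_1+\dots+X_K>n)\in\mathcal R(\varphi)$, with constants depending only on $h$, $\delta$ and $\varphi$.*
2. *If $H(n):=\sum_{k\ge n}h(k)\in\mathcal R(\varphi)$, then $P(X_1+\dots+X_n>Mn)\in\mathcal R(\varphi)$ for some $M<\infty$.*

**Proof.** After rescaling the argument of $\varphi$, we may assume that $h(k)$, respectively $H(k)$, is at most $Ae^{-\varphi(k)}$. Fix $n\ge1$, and put $\vartheta=\varphi(n)/n\in(0,\varphi(1)]$ and $Y_i=\min\{X_i,n\}$. Concavity gives $\varphi(k)\ge\vartheta k$ for $k\le n$. For $0<a\le1/2$,

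$$E(e^{a\vartheta Y_i}\mid\mathcal H_{i-1})\le1+Ca\vartheta\sum_{k<n}e^{\vartheta k/2}h(k), \tag{5.1}$$

where $C$ does not depend on $n$ or $a$.

In case 1 the sum in (5.1) is at most $C/\vartheta$. We can therefore choose $a$, independently of $n$, so that the right-hand side is at most $1+\delta/2$. Then $E(e^{a\vartheta Y_i}\mathbf 1\{K>i\}\mid\mathcal H_{i-1})\le1-\delta/2$ on $\{K\ge i\}$, and

$$Ee^{a\vartheta(Y_1+\dots+Y_K)}\le\sum_{i\ge1}(1-\delta/2)^{i-1}(1+\delta/2)\le3/\delta.$$

The probability that $X_i>n$ for some $i\le K$ is at most $h(n)EK\le h(n)/\delta$. Hence $P(X_1+\dots+X_K>n/a)\le(A+3)\delta^{-1}e^{-\varphi(n)}$.

In case 2, summation by parts bounds the sum in (5.1) by

$$H(0)+(e^{\vartheta/2}-1)\sum_{1\le k<n}e^{\vartheta k/2}H(k)\le C.$$

For $a=1/2$ the right-hand side of (5.1) is thus at most $e^{C_1\vartheta}$. With $M=2C_1+2$,

$$P(X_1+\dots+X_n>Mn)\le nh(n)+e^{-\varphi(n)}\le2H(\lceil n/2\rceil)+e^{-\varphi(n)}.\qquad\square$$

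**The construction.** Let $\Pi_t$ be unit-rate Poisson processes on $(0,\infty)$, and let $U_t$ be uniform on $[-1,1]$. All of these are independent of each other and of $\lambda_0$. We set $N_t=\Pi_t(\lambda_t)$, the number of points of $\Pi_t$ in $(0,\lambda_t]$. Write

$$\xi_t=(\Pi_t,U_{t+1}),\qquad\mathcal F_t=\sigma(\lambda_0,U_0,\xi_0,\dots,\xi_{t-1}).$$

Fix $R\ge1$, and put $J=[0,2R]$ and $Z_t=2RU_t$. Call $t$ *marked* if $\lambda_t\le Z_t$. In particular, $t$ is marked if $\lambda_t\le R$ and $U_t\ge1/2$.

The *trial* started at time $s$ is the sequence of compact intervals

$$J^s_s=J,\qquad J^s_{t+1}=f\big(J^s_t,\Pi_t(\min J^s_t)\big).$$

It fails at the time

$$\sigma_s=\inf\{t>s:\ \Pi_{t-1}\text{ has a point in }J^s_{t-1},\text{ or }Z_t\in J^s_t\}.$$

The event $G_s=\{\sigma_s=\infty\}$ depends only on $\xi_s,\xi_{s+1},\dots$. Call $s$ a *cut* if $s$ is marked and $G_s$ occurs. Let $\tau$ be the first cut, and put

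$$\varepsilon=P(G_0),\qquad \ell(n)=P(n<\sigma_0<\infty).$$

Two facts hold whenever $\lambda_s\in J$.

**(F1)** For $s\le t<\sigma_s$, the interval $J^s_t$ contains $\lambda_t$ and is the image of $J$ under $f(\cdot,N_{t-1})\circ\dots\circ f(\cdot,N_s)$. The counts $N_s,\dots,N_{t-1}$, and the marks at times $s+1,\dots,t$, are functions of $\xi_s,\dots,\xi_{t-1}$ that do not depend on $\lambda_s$.

This follows by induction. Before the failure, $\Pi_t$ is constant on the current interval, and $Z_t$ lies on one side of it.

**(F2)** If $s<k<\sigma_s$ and $k$ is marked, then $\sigma_s\ge\sigma_k$.

Indeed, $J^s_k$ contains $\lambda_k\le Z_k$ but does not contain $Z_k$. Hence $J^s_k\subset J=J^k_k$. By induction $J^s_t\subset J^k_t$ for $k\le t<\sigma_k$, and the earlier trial cannot fail first.

Let $A_k\in\mathcal F_k$ be the event that $k$ is marked and $\sigma_s\le k$ for every marked $s<k$. By (F2), $\{\tau=k\}=A_k\cap G_k$, so

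$$P(\tau=k)=\varepsilon P(A_k). \tag{5.2}$$

**Lemma 5.2.** *Let $\varepsilon>0$. Given that $k$ is a cut, the counts and cuts from time $k$ on are independent of $\lambda_0$ and of the counts and cuts before $k$. Their law, shifted to time $0$, is a law $\nu$ that depends neither on $k$ nor on the distribution of $\lambda_0$.*

**Proof.** If $k$ is a cut, (F2) shows that $s<k$ is a cut exactly when $s$ is marked and $\sigma_s>k$. Thus every event $H$ determined by the earlier data satisfies $H\cap\{k\text{ is a cut}\}=H'\cap G_k$ for some $H'\in\mathcal F_k$. On this set, by (F1), the later counts and cuts are a fixed function of $(\xi_t)_{t\ge k}$. This sequence determines $G_k$ and is independent of $\mathcal F_k$. $\square$

**Lemma 5.3.**

1. *If some stationary distribution satisfies (C), then $\varepsilon>0$ for all large $R$.*
2. *For every $x\in J$, $\ \ell(n)\le(2R+\kappa_1+1)\,E_x\min\{1,\sum_{t\ge n}\Lambda_t\}$.*
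3. *Let $\varepsilon>0$. Let $\mathcal G_t$ be generated by $(\Pi_s,U_s)_{s<t}$ and by starting values independent of all $\Pi_s,U_s$. Let $\mathcal T$ be a random set of times with $\{t\in\mathcal T\}\in\mathcal G_t$. Almost surely, if $\mathcal T$ is infinite, then $\{U_t\ge1/2\}\cap G_t$ occurs for infinitely many $t\in\mathcal T$.*

**Proof.** 1. Under (C1), $J^0_t$ has length at most $2R\kappa_1^t$. Therefore

$$\varepsilon\ge\prod_{t\ge0}e^{-2R\kappa_1^t}\big(1-\kappa_1^{t+1}/2\big)>0.$$

Under (C2), some ergodic component $\pi_0$ of $\pi$ has $\chi(\pi_0)<0$. Let $\lambda_0\sim\pi_0$, and take $R$ so large that $\pi_0(J)>0$. By Kingman's subadditive ergodic theorem, $\sum_t\Lambda_t<\infty$ almost surely. On $\{\lambda_0\in J\}$ write $F_t(J)=[a_t,b_t]$, an interval that contains $\lambda_t$.

Condition on the whole path $(\lambda_t,N_t)_{t\ge0}$. The $\xi_t$ are then still independent. The process $\Pi_t$ consists of $N_t$ independent uniform points in $(0,\lambda_t]$ and a Poisson process beyond $\lambda_t$. So the conditional probability of $G_0$ is $\prod_tr_t$, where

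$$r_t=(a_t/\lambda_t)^{N_t}e^{-(b_t-\lambda_t)}\Big(1-\frac{\operatorname{Leb}([a_{t+1},b_{t+1}]\cap J)}{4R}\Big).$$

The first two factors together have conditional mean $e^{-(b_t-a_t)}$. Consequently

$$E(1-r_t\mid\lambda_0,N_0,\dots,N_{t-1})\le(2R+\kappa_1)\Lambda_t.$$

The conditional Borel–Cantelli lemma gives $\sum_t(1-r_t)<\infty$ almost surely. Since $f>0$, we have $a_t>0$ for $t\ge1$. Hence every $r_t$ is positive on $\{\lambda_0\in J,N_0=0\}$, which has positive probability. Thus $\varepsilon>0$.

2. Start from $x\in J$. On $\{\sigma_0>t\}$ the interval $J^0_t$ has length at most $2R\Lambda_t$, so

$$P(\sigma_0=t+1\mid\mathcal F_t)\le(2R+\kappa_1)\Lambda_t.$$

Let $\zeta$ be the first $t\ge n$ with $\Lambda_n+\dots+\Lambda_t>1$. It is a stopping time, and

$$\ell(n)\le P_x(\zeta<\infty)+(2R+\kappa_1)E_x\sum_{n\le t<\zeta}\Lambda_t.$$

Both the probability and the expectation are at most $E_x\min\{1,\sum_{t\ge n}\Lambda_t\}$.

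3. The event $\{U_t\ge1/2\}\cap G_t$ is independent of $\mathcal G_t$ and has probability $\varepsilon/4$. Let $H_m$ be the event that it occurs for some $t\in\mathcal T$ with $t\ge m$. For $t\ge m$ we have $P(H_m\mid\mathcal G_t)\ge\varepsilon/4$ on $\{t\in\mathcal T\}$. By Lévy's zero–one law, $P(H_m\mid\mathcal G_t)\to\mathbf 1_{H_m}$ almost surely, and the assertion follows. $\square$

**Proof of Theorem 2.1.** 1. The measures $\mu_n=n^{-1}\sum_{t<n}Q^t(x,\cdot)$ have a non-zero vague limit $\mu$ along a subsequence. For continuous $g\ge0$ with compact support, $\mu(Qg)\le\liminf\mu_n(Qg)=\mu(g)$ along this subsequence. Thus $\mu Q\le\mu$. The total masses agree, so $\mu$ is invariant, and we normalize it.

Under (D), put $B_1=1+B/\gamma$. If $V(x)<\infty$, then $\gamma^{-n}B_1^{-I_n(R)}V(\lambda_n)$ is a supermartingale under $P_x$. Choosing $\delta>0$ with $\rho=\gamma B_1^\delta<1$, we get

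$$P_x(I_n(R)\le\delta n)\le V(x)\rho^n. \tag{5.3}$$

So the criterion applies.

2. Let $\pi$ satisfy (C), and let $\pi'$ be any stationary distribution. Run two chains with the same $\Pi_t$ and $U_t$ from independent starting values $\lambda_0\sim\pi$ and $\lambda_0'\sim\pi'$.

By Birkhoff's theorem, each chain visits $[0,R]$ with a limiting frequency. This frequency increases with $R$ and its mean tends to one, so it tends to one almost surely. Hence, almost surely, $\max\{\lambda_t,\lambda_t'\}\le R$ infinitely often for all large integers $R$. By Lemma 5.3 the two chains have a common cut for some $R$, and (F1) gives

$$N_t=N_t'\quad\text{for all large }t,\text{ almost surely}. \tag{5.4}$$

By stationarity, $N_0$ and $N_0'$ have the same law. Since $Ez^{N_0}=\int e^{-(1-z)x}\,\pi(dx)$ for $0\le z\le1$, this implies $\pi=\pi'$. $\square$

**Proof of Theorem 3.1.** By the Markov property,

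$$\beta(n+1)\le E\sup_A\big|P_{\lambda_0}\big((N_t)_{t\ge n}\in A\big)-P\big((N_t)_{t\ge n}\in A\big)\big|. \tag{5.5}$$

Use the coupling of the preceding proof with $\pi'=\pi$. The second chain is independent of $\lambda_0$, so the right-hand side of (5.5) is at most $P(N_t\ne N_t'\text{ for some }t\ge n)$. By (5.4) this tends to zero, which proves assertion 1.

Assertion 3 holds because the bivariate chain has only one stationary law. Kingman's theorem now gives $\Lambda_n\to0$ almost surely. Moreover,

$$|\lambda_0-f(\cdot,N_{-1})\circ\dots\circ f(\cdot,N_{-n})(0)|$$

is bounded by a variable distributed as $\lambda_0\Lambda_n$. It therefore tends to zero in probability, and almost surely along a subsequence. This proves assertion 2.

Put $p_0=P(N_0=0)>0$. Assertion 2 shows that $P_{\lambda_0}(N_n=0)=P(N_n=0\mid N_{-1},N_{-2},\dots)$. Consequently

$$E|P_{\lambda_0}(N_n=0)-p_0|\le2\alpha(n+1). \tag{5.6}$$

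Call $R\ge1$ *admissible* if $\varepsilon>0$, $\pi([0,R])>1/2$ and $e^{-R}\le p_0/2$. All large $R$ are admissible; fix one. By ergodicity and Lemma 5.3(3) there are infinitely many cuts, and by Lemma 5.2 the segments between them are i.i.d. Let $L$ denote a segment length, and put $u=P(0\text{ is a cut})>0$. Stationarity gives

$$P(\tau=k)=P(\text{no cut in }[1,k])-P(\text{no cut in }[0,k])=uP(L>k). \tag{5.7}$$

Hence $EL=1/u$.

Suppose that $L$ is almost surely a multiple of some $m\ge2$. Since $\pi([0,R])>1/2$, the event $\{\lambda_0\le R,\lambda_1\le R\}$ has positive probability. By Poincaré recurrence, with positive probability $\lambda_{km}\le R$ and $\lambda_{km+1}\le R$ for infinitely many $k$. Lemma 5.3(3) then produces cuts in two different residue classes modulo $m$. This contradiction proves assertion 4. $\square$

**Lemma 5.4.** *If $\varepsilon>0$ and $\ell\in\mathcal R(\varphi)$, then $\sup_xP_x(I_\tau(R)>n)\in\mathcal R(\varphi)$.*

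**Proof.** We define successive rounds. A round begins at the first time $s$ with $\lambda_s\le R$ that is later than the end of the previous round. It ends at $s$ if $U_s<1/2$, and at $\sigma_s$ otherwise. Let $K$ be the index of the first round that never begins or never ends. For $i<K$ let $X_i$ be the number of time points in round $i$, and put $X_i=0$ for $i\ge K$. Let $\mathcal H_i$ be the $\sigma$-field $\mathcal F$ stopped at the end of round $i$, which may be infinite.

At the beginning $s$ of a round, $U_s,\xi_s,\xi_{s+1},\dots$ are independent of the past. So, on $\{K\ge i\}$ and for $n\ge1$,

$$P(K=i\mid\mathcal H_{i-1})\ge\varepsilon/4,\qquad P(X_i>n\mid\mathcal H_{i-1})\le\ell(n-1).$$

A round that begins and never ends begins at a cut. Hence $I_\tau(R)\le X_1+\dots+X_K$, and Lemma 5.1(1) applies. $\square$

**Proof of Theorem 3.3.** For admissible $R$, consider the following statement about the stationary process:

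$$P(\tau>n)\in\mathcal R(\varphi). \tag{T}$$

We show that (T) implies (a) and (c), and that each of (b) and (c) implies (T) for some admissible $R$. Since (a) implies (b), this proves the equivalence. Steps 1 and 2 do not use the assumption on $\eta$. For Steps 3 and 4, we integrate Lemma 5.3(2) over $J$ with respect to $\pi$ and obtain $\ell\le C\eta$.

*Step 1: (T) implies (a).* Take two independent stationary versions, and let $T$ be their first common cut. Given $\lambda_0$ and $T=k$, both count sequences follow $\nu$ from time $k$ on, by Lemma 5.2. So (5.5) yields $\beta(n+1)\le P(T>n)$.

We bound $T$ by the classical renewal coupling; see Lindvall [14]. By the renewal theorem there is $n_0\ge1$ such that $\nu(n\text{ is a cut})\ge u/2$ for $n\ge n_0$. Decomposing according to the last cut before $m$ and using (5.7), we also have

$$\nu(\text{no cut in }[m,m+n])\le\sum_{k>n}P(L>k)=P(\tau>n)/u.$$

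Let $t_0$ be the first cut of the first version. Alternating between the versions, let $t_i$ be the first cut at or after $t_{i-1}+n_0$ of the version that did not supply $t_{i-1}$. Both $t_0$ and $t_1-t_0-n_0$ are distributed as $\tau$.

For $i\ge1$, let $\mathcal H_i$ record the cuts up to $t_i$ of the version supplying $t_i$, and the cuts up to $t_{i-1}$ of the other version. Given $\mathcal H_i$, the other version follows $\nu$ from $t_{i-1}$ on. Therefore $t_i$ is a common cut with conditional probability at least $u/2$, and this event belongs to $\mathcal H_{i+1}$. Furthermore,

$$P(t_{i+1}-t_i>n_0+n\mid\mathcal H_i)\le P(\tau>n)/u.$$

Lemma 5.1(1) now gives $P(T>n)\in\mathcal R(\varphi)$.

*Step 2: (T) implies (c).* By (5.7), $\sum_{k\ge n}P(L>k)\in\mathcal R(\varphi)$. Apply Lemma 5.1(2) to the segment lengths. Apart from an event whose probability is in $\mathcal R(\varphi)$, there are $n+1$ cuts up to time $(M+1)n$. At every cut $\lambda_t\le2R$. So (c) holds with $2R$ and $\delta=1/(M+2)$.

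*Step 3: (c) implies (T).* We may enlarge $R$ in (c) until it is admissible. Then

$$P(\tau\ge n)\le P(I_n(R)\le\delta n)+P(I_\tau(R)>\delta n), \tag{5.8}$$

and Lemma 5.4 applies.

*Step 4: (b) implies (T).* We first show that $\Delta(m):=|\nu(N_m=0)-p_0|$ belongs to $\mathcal R(\varphi)$. Let $j=\lfloor m/2\rfloor$, and put

$$H=\{\lambda_0\in J\}\cap G_0,\qquad H_j=\{\lambda_0\in J,\ \sigma_0>j\}\in\mathcal F_j.$$

By (F1), $P(N_m=0\mid H)=\nu(N_m=0)$. Also $H\subset H_j$ and $P(H_j\setminus H)\le\ell(j)$. With (5.6) we obtain

$$P(H)\Delta(m)\le E|P(N_m=0\mid\mathcal F_j)-p_0|+\ell(j)\le2\alpha(m-j+1)+\ell(j),$$

as required.

Next we decompose $p_0=P(N_n=0)$ according to $\tau$. Lemma 5.2 gives

$$p_0P(\tau>n)\le P(N_n=0,\tau>n)+\sum_{k\le n}P(\tau=k)\Delta(n-k). \tag{5.9}$$

Let $B_n$ be the event that $\sigma_s<n$ for all marked $s<n$. It is contained in $\{\tau\ge n\}$, and the pair $(\mathbf 1_{B_n},\lambda_n)$ is independent of $(\Pi_n,U_n)$. We split the first term on the right of (5.9) into three parts.

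- On $B_n^c\cap\{\tau>n\}$, take the smallest marked $k<n$ with $\sigma_k\ge n$. Then $\sigma_k<\infty$, and $A_k$ occurs by (F2). By (5.2), this part has probability at most $\varepsilon^{-1}\sum_{k<n}P(\tau=k)\ell(n-k-1)$.
- Since $B_n\cap\{\lambda_n\le R,U_n\ge1/2\}\subset A_n$, we have $P(B_n,\lambda_n\le R)\le4\varepsilon^{-1}P(\tau=n)$.
- Finally, $P(B_n,\lambda_n>R,N_n=0)\le e^{-R}P(\tau\ge n)\le\frac{p_0}2P(\tau>n)+P(\tau=n)$.

Insert these bounds into (5.9), and move $\frac{p_0}2P(\tau>n)$ to the left. We find constants $A,c>0$ such that

$$P(\tau>n)\le A\sum_{k\le n}P(\tau=k)e^{-\varphi(c(n-k))}\qquad\text{for all }n\ge0.$$

Let $X\ge1$ be integer-valued and independent of $\tau$, with $P(X>m)=e^{-\varphi(cm)}$. The last sum equals $P(\tau+X>n)-P(\tau>n)$. Thus $q(n)=P(\tau>n)$ satisfies

$$q(n)\le a\,Eq(n-X)\quad\text{for }n\ge0,\qquad a=\frac A{1+A}<1.$$

Let $X_i$ be independent copies of $X$, and let $K$ be independent of them with $P(K>k)=a^k$ for $k\ge0$. Then $q^*(n)=P(X_1+\dots+X_K>n)$ satisfies $q^*(n)\ge a\,Eq^*(n-X)$. Both $q$ and $q^*$ equal one at negative arguments, so induction on $n$ gives $q\le q^*$. Lemma 5.1(1) yields (T).

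*Step 5: (3.1) implies (c).* Let $h(k)$ be the supremum in (3.1). It dominates the conditional tails of the times between successive visits to $[0,R]$. By ergodicity there is a last visit before time $0$, and decomposing according to it gives

$$P(\lambda_0>R,\dots,\lambda_n>R)\le\sum_{k>n}h(k).$$

Now Lemma 5.1(2) gives (c), as in Step 2. $\square$

Under (C2), we still have to turn the negative exponent into a geometric estimate.

**Lemma 5.5.** *If (D) holds and $\pi$ satisfies (C), then there are $C<\infty$ and $\rho<1$ with*

$$E_x\min\Big\{1,\sum_{t\ge n}\Lambda_t\Big\}\le CV(x)\rho^n\qquad\text{for all }x\text{ and }n.$$

**Proof.** Only (C2) needs an argument. With $B_0=B/(1-\gamma)$, condition (D) gives

$$Q^tV\le\gamma^tV+B_0,\qquad P_x(\lambda_0>R,\dots,\lambda_{j-1}>R)\le\gamma^jV(x).$$

Hence, for $V(x)\le K$ and $t\ge j$,

$$P_x(\lambda_t>R')\le\gamma^j(K+B_0)+\sum_{i=1}^j\sup_{z\le R}P_z(\lambda_i>R').$$

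Each supremum tends to zero as $R'\to\infty$, by the Feller property and compactness. So, for any points $x_n$ with $V(x_n)\le K$, the measures $n^{-1}\sum_{t<n}Q^t(x_n,\cdot)$ are tight. Their limit points are invariant and therefore equal $\pi$. Thus, for bounded continuous $g$,

$$\frac1n\sum_{t<n}Q^tg\to\pi(g)\quad\text{uniformly on }\{V\le K\}. \tag{5.10}$$

Put $\mu=\max\{1,\log\kappa_1\}$ and $Y_n=\max\{\log\Lambda_n,-Mn\}\le\mu n$. This sequence is subadditive. Since $\chi(\pi)<0$, we can choose $M$, $m$ and $c>0$ with $E_\pi Y_m<-3cm$. Cut $[0,n)$ into blocks of length $m$, and sum over the $m$ possible offsets. With $g(x)=E_xY_m$, which is bounded and continuous, this gives

$$mE_xY_n\le\sum_{t=0}^{n-m}Q^tg(x)+2m^2\mu\qquad\text{for }n\ge2m.$$

Set $a=c/(2B_0)$ and $K=8(\mu+c)/a$. By (5.10) we can fix $n$ such that $\gamma^n\le1/4$ and $E_xY_n\le-3cn$ whenever $V(x)\le K$.

As $Y_n$ is bounded, for small $\delta\in(0,1]$ we have $e^{\delta Y_n}\le2$ and

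$$E_xe^{\delta Y_n}\le\begin{cases}1-2c\delta n,&V(x)\le K,\\ 1+2\mu\delta n,&V(x)>K.\end{cases}$$

In both cases the bound is at most $1-2c\delta n+\delta naV(x)/4$. For $W=1+\delta naV$ it follows that

$$E_x[\Lambda_n^\delta W(\lambda_n)]\le1-2c\delta n+\tfrac14\delta naV(x)+2\delta na\big(\tfrac14V(x)+B_0\big)\le\rho_0W(x),$$

where $\rho_0=\max\{1-c\delta n,3/4\}<1$. Submultiplicativity, the Markov property and (2.2) give $E_x\Lambda_t^\delta\le CV(x)\rho_0^{t/n}$ for all $t$. The assertion follows because $\min\{1,\sum_t\Lambda_t\}\le\sum_t\Lambda_t^\delta$. $\square$

**Proof of Theorem 3.2.** We use (T) with $\varphi(x)=x$, and first show that it is equivalent to (D).

Assume (D), and enlarge $R$ until it is admissible. A chain started in $\{V<\infty\}$ stays there, and it visits $[0,R]$ by (5.3). So there is $x\le R$ with $V(x)<\infty$. By Lemmas 5.3(2) and 5.5, $\ell$ decays geometrically. Now (5.3), Lemma 5.4 and the decomposition (5.8) give $P_z(\tau\ge n)\le CV(z)\rho^n$ for all $z$ and some $\rho<1$. Therefore

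$$P_x(0\text{ is a cut})\,P(L>n)\le P_x(\text{no cut in }[1,n])\le C\,QV(x)\rho^n.$$

The first factor is positive and $QV(x)<\infty$. So $L$ has a geometric tail, and (T) follows from (5.7).

Conversely, assume (T). By (5.7) there is $r>1$ with $Er^\tau<\infty$ and $Er^L<\infty$. Put $V^*(x)=E_xr^\tau$, so that $\pi(V^*)<\infty$. Let $\tau^+$ be the first positive cut. Then $E_xr^{\tau^+}=rQV^*(x)$, and $\tau^+=\tau$ unless $0$ is a cut. Lemma 5.2 gives

$$rQV^*\le V^*+E(r^L)\,\mathbf 1_{[0,2R]},$$

which is (D).

Now (a) implies (T). This gives geometric decay of $\beta$ by Step 1 above. It also gives geometric decay of $\eta$, by integrating Lemma 5.5 for $V^*$ with respect to $\pi$. So (a) implies (b), which implies (c). Finally, (c) implies (T) by Step 4, and hence (a). $\square$

**Proof of Proposition 4.1.** 1. In a stationary version $\lambda_0>0$ and

$$\log\lambda_1-\log\lambda_0>\log a(N_0)\quad\text{almost surely}.$$

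Suppose that $E\log a(N_0)\ge0$. Since $a$ is bounded, $\log a(N_0)$ is then integrable. Let $g_M$ be the logarithm truncated at $\pm M$. The variable $g_M(\lambda_1)-g_M(\lambda_0)$ has mean zero and is at least $\min\{0,\log a(N_0)\}$. Fatou's lemma gives $E(\log\lambda_1-\log\lambda_0)\le0$, which contradicts the strict inequality above. Hence $\chi(\pi)\le E\log a(N_0)<0$, and Theorems 2.1 and 3.1 apply.

2. There are $\gamma_0<1$ and $y_0$ such that $f(x,y)\le\gamma_0\max\{x,y\}$ for $y\ge y_0$. Also, $(1+x)P_x(N_0<y_0)$ is bounded in $x$. So $E_x\lambda_1\le\gamma_0(x+\sqrt x)+C$, and (D) holds with $V(x)=1+x$. Apply Theorems 2.1 and 3.2. $\square$

**Proof of Proposition 4.2.** Here $\kappa_1\le|\theta|<1$. We use powers of $x$ as test functions, following Lamperti [13]. Under $P_x$,

$$\lambda_1-x=\omega+(1-\theta)(N_0-x)+\psi(-z),\qquad z=x+\omega+(1-\theta)(N_0-x).$$

As $x\to\infty$, every moment of $\psi(-z)$ decays faster than any power of $x$. So the increment has mean $\omega+O(1/x)$, second moment $(1-\theta)^2x+O(1)$, and $k$th absolute moment $O(x^{k/2})$. Apply Taylor's formula on $\{|\lambda_1-x|\le x/2\}$, and the moment bounds on the complement. For each $r>0$ this gives

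$$E_x\lambda_1^r-x^r=\tfrac12(1-\theta)^2\,r(r-1-d)\,x^{r-1}+O(x^{r-3/2}).$$

Put $V_\pm(x)=x^{d+1}\pm x^{d+3/4}$. For large $R$ and all $x>R$,

$$QV_+(x)\le V_+(x),\quad QV_-(x)\ge V_-(x),\quad E_x\lambda_1\le x-\tfrac{|\omega|}2,\quad E_x\lambda_1^{d+2}\le x^{d+2}+Cx^{d+1}.$$

The third inequality gives $0\le E_x\lambda_n\le x-n|\omega|/2+CE_xI_n(R)$. So $\pi$ exists by Theorem 2.1, and we may assume $\pi([0,R])>0$. For $T=\inf\{t\ge0:\lambda_t\le R\}$ and $x>R$, optional stopping yields

$$E_xT\le2x/|\omega|,\qquad E_x[\lambda_n^{d+1};T>n]\le V_+(x).$$

*Upper bound.* Let $\delta=2^{-d-3}|\omega|$. Splitting according to whether $\lambda_n>\delta n$, we obtain

$$P_x(T>2n)\le V_+(x)(\delta n)^{-d-1}+2^{-d-2}P_x(T>n).$$

Iteration along the powers of two gives

$$P_x(T>n)\le CV_+(x)\,n^{-d-1}. \tag{5.11}$$

As $QV_+$ is bounded on $[0,R]$, condition (3.1) holds with $\varphi(x)=d\log(1+x)$. Theorem 3.3 gives $\beta(n)=O(n^{-d})$.

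*Lower bound.* Choose $R<x_0<x_1$ such that $V_-\ge R^{d+1}+1$ on $[x_0,x_1]$ and $P(\lambda_0\le R,\ x_0\le\lambda_1\le x_1)>0$. This is possible because $f(x,y)\to\infty$ as $y\to\infty$. For $x\in[x_0,x_1]$, the second and fourth drift inequalities give

$$E_x[\lambda_n^{d+1};T>n]\ge1,\qquad E_x[\lambda_n^{d+2};T>n]\le Cn.$$

By (5.11), for small $\delta'>0$ the event $\{\lambda_n\le\delta'n\}$ contributes at most $1/2$ to the first expectation. Hölder's inequality then yields

$$P_x(T>n,\ \lambda_n>\delta'n)\ge c\,n^{-d-1}.$$

In the stationary process, decompose according to the last visit to $[0,R]$ before time $0$, and sum over $n\ge M/\delta'$. We obtain

$$\pi((M,\infty))\ge c\,M^{-d}\qquad\text{for }M\ge1, \tag{5.12}$$

in agreement with the tail asymptotics of [15].

Since $\psi(z)\ge z$, we have $E_xe^{-v\lambda_1}\le\exp\{|\omega|v-(v-2v^2)x\}$ for $v\ge0$. Iterating $n$ times from $v=1/(4n)$ gives

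$$P_x(N_n=0)\le E_xe^{-\lambda_n/(4n)}\le\exp\{|\omega|/4-x/(8n)\}.$$

For a large constant $K$, this is at most $p_0/2$ whenever $x>Kn$. By (5.6) and (5.12),

$$2\alpha(n+1)\ge\tfrac12p_0\,\pi((Kn,\infty))\ge c\,n^{-d}.\qquad\square$$

**Proof of Proposition 4.3.** Iterating the drift inequality gives, for every $M$,

$$E\min\{V(X_0),M\}\le E\min\{\gamma^nV(X_0)+B/(1-\gamma),M\}.$$

Letting $n$ and then $M$ tend to infinity shows that $EV(X_0)<\infty$.

Take two versions with independent stationary starting values, and couple their observations maximally at each step. Put $W_t=1+V(X_t)+V(X_t')$. For some $K_0$, the pair chain satisfies (D) with the function $W$ and with $\{W\le K_0\}$ in place of $[0,R]$. So (5.3) holds for the number of visits to this set.

By hypothesis 2 and Markov's inequality, we can choose $K_1,\dots,K_{p-1}$ successively with the following property. Whenever $W_t\le K_i$, the event $\{Y_t=Y_t',\ W_{t+1}\le K_{i+1}\}$ has conditional probability at least $e^{-DK_i}/2$.

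Let a round begin at a time $s$ with $W_s\le K_0$. It continues if these $p-1$ events occur in succession, and afterwards as long as the observations agree. If it reaches the time $t=s+p-1+j$, hypothesis 1 gives

$$|\lambda_t-\lambda_t'|\le K_{p-1}c^{j/q}.$$

By hypothesis 2, the round never ends with a probability bounded away from zero. The probability that it ends after more than $n$ steps is $O(c^{n/q})$. Both bounds are uniform in the state at time $s$.

As in Lemma 5.4, the number of visits to $\{W\le K_0\}$ before the beginning of an unending round has a geometric tail. By (5.3) and $EW_0<\infty$, so has the time at which this round begins. From that time on the observations agree. The coupling bound (5.5), with $X_0$ in place of $\lambda_0$, completes the proof. $\square$
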